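\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assump}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\IF}{\mathcal{IF}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\hth}{\hat\theta}
\newcommand{\hS}{\hat\Sigma_m}
\newcommand{\op}{o_{\Pb}}
\newcommand{\Op}{O_{\Pb}}
\newcommand{\convd}{\overset{\mathcal{D}}{\Longrightarrow}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Optimal boundaries for open-end sequential change point monitoring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

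\begin{abstract}
We study open-end monitoring schemes that compare estimators of a parameter before and after every split point. The limit theorem of G\"osmann, Kley and Dette (2021) is extended to arbitrary continuous weights and boundaries, and the critical boundary is identified. It gives a scheme with exact asymptotic level $\alpha$ for every $\alpha\in(0,1)$. In the Gaussian model this scheme attains the power envelope of all stopping rules, uniformly in the size of the jump. For independent data a truncated version has the same limit if only the influence function has finite variance, and it attains the optimal constant in the delay for small changes of any such distribution. For dependent data we show that a strong approximation alone cannot yield logarithmic delays, and we determine the optimal exponent.
\end{abstract}

MSC classification: 62L10, 62M10, 60F17

Keywords and phrases: change point analysis, open-end procedures, detection delay, multiscale statistics

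\section{Introduction}\label{sec1}

When data arrive one at a time, a model fitted today may be wrong tomorrow. A monitoring scheme should then raise an alarm quickly, and it should rarely raise one otherwise. In the paradigm of \citet{Chu}, a stable training sample $X_1,\dots,X_m$ is available, and the probability of ever raising a false alarm is controlled as $m\to\infty$. Monitoring is called \emph{open-end} if it has no fixed horizon.

Let $\theta_t=\theta(F_t)\in\mathbb R^p$ be a parameter of the distribution $F_t$ of $X_t$. We test
\[
H_0:\ \theta_1=\theta_2=\cdots
\qquad\text{against}\qquad
H_1:\ \theta_t=\theta_1+\Delta\, I\{t>m+j\}\ \text{ for some } j\ge0,\ \Delta\ne0 .
\]
Write $\hth_i^{i'}$ for the estimator computed from $X_i,\dots,X_{i'}$. The schemes of \citet{Horvath} and \citet{Fremdt} compare recent data with $\hth_1^m$. \citet{GKD}, henceforth GKD, use at time $m+k$ all the differences
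\begin{equation}\label{diff}
\hth_1^{m+j}-\hth_{m+j+1}^{m+k},\qquad 0\le j<k .
\end{equation}
Their main result (Theorem 2.7 there) is the null limit of a weighted supremum of \eqref{diff}. Their test is consistent if $m|\Delta|^2\to\infty$, a condition that does not improve when the change comes late.

Stronger weights have since been considered by \citet{HK} and \citet{KD}. The closest work is that of \citet{BK}. Their two-window detector has delay $\Op(1+\log(m+j)/|\Delta|^2)$ and detects late changes if $j|\Delta|^2\gg\log(j/m)$. They cover dependent sub-Gaussian data and also give a version for finite moments. At their critical weight, the Brownian approximation is established only above a threshold, that is, for small enough $\alpha$. Without a training sample, delay rates were obtained by \citet{Yu} and, for heavy tails, by \citet{Tang}. First-order optimal delays for a \emph{fixed} pair of distributions are due to \citet{SR} and \citet{BR}.

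This paper determines the optimal boundary for \eqref{diff} when neither the position nor the size of the change is known. Put
\begin{equation}\label{NL}
N=\frac{(m+j)(k-j)}{m+k},\qquad
L=\log\frac{k}{k-j}+\log\log\frac{e(m+j)(m+k)}{mk}.
\end{equation}
If $\Sigma$ is the long-run variance, a change after observation $m+j$ has signal strength $S=(N\Delta^\top\Sigma^{-1}\Delta)^{1/2}$ at time $m+k$. We show that the boundary $\sqrt{2L}$ admits a weak limit at all levels. Under the conditions of Theorem \ref{thm:H1}, the change is detected by time $m+k$ with probability at least
\begin{equation}\label{env}
\Phi\big(S-\sqrt{2L}\big)-o(1),
\end{equation}
where $\Phi$ is the standard normal distribution function. In the Gaussian model no stopping rule does better, except at a vanishing fraction of positions. This fixes the leading constant of the delay as well as its second-order term. It also replaces the condition for late changes by $j\,\Delta^\top\Sigma^{-1}\Delta\ge(2+\eps)\log\log(j/m)$. For independent data we remove the strong approximation, the remainder condition and all moment conditions beyond the second, and keep the optimal leading constant.

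Several ideas are borrowed. Additive penalties, and the counting argument behind them, are due to \citet{DS}. \citet{KM} show that such penalties can fail even for sub-Gaussian noise, and \citet{KMW} calibrate them by discarding short windows. We use a correction term and a scale-dependent truncation in the spirit of \citet{Catoni}, together with sample splitting as in \citet{Schick}. The time change to the unit interval is that of \citet{Horvath} and GKD. The lower bounds refine the change of measure over disjoint windows of \citet{Lai}. Iterated logarithms of the kind in \eqref{NL} go back to \citet{Farrell}; see \citet{Verzelen} for the retrospective problem.

Section \ref{sec2} contains the limit theorem and the critical scheme, and Section \ref{sec3} the lower bounds. Section \ref{sec4} treats the mean of a time series and general parameters of independent data. Proofs are given in the appendix.

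\section{Asymptotic properties}\label{sec2}

We write $|\cdot|$ for the Euclidean norm, $\|v\|_A^2=v^\top Av$, and $A\succeq B$ if $A-B$ is positive semidefinite. The letter $C$ denotes constants that may change from line to line. A pair of integers $0\le j<k$ is called a \emph{window}. Given a positive definite estimator $\hS$, we standardize \eqref{diff} as
\[
Z_m(j,k)=\sqrt N\,\big\|\hth_1^{m+j}-\hth_{m+j+1}^{m+k}\big\|_{\hS^{-1}} .
\]
A window is identified with the point
\[
(x,y)=\Big(\frac{j}{m+j},\frac{k}{m+k}\Big)\in\U=\{(x,y):0\le x<y<1\},
\]
and functions on $\U$ are evaluated at windows in this way. In particular, the penalty in \eqref{NL} is the continuous function
\[
L(x,y)=\log\frac{y(1-x)}{y-x}+\log\log\frac{e}{y(1-x)} .
\]
Both summands are non-negative. For a standard $p$-dimensional Brownian motion $W$ let
\[
G(x,y)=\frac{|W(y)-W(x)|}{\sqrt{y-x}} .
\]
Under $H_0$ we make the following assumption.

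\begin{assump}[Approximation]\label{A1}
There are a positive definite matrix $\Sigma$, standard Brownian motions $B_m$ and deterministic non-decreasing functions $r_m\ge0$ with $\sup_{n\ge m}r_m(n)/\sqrt n\to0$ such that, with probability tending to one, all windows satisfy
\begin{align*}
\big|(k-j)\Sigma^{-1/2}(\hth_{m+j+1}^{m+k}-\theta)-B_m(m+k)+B_m(m+j)\big|&\le r_m(k),\\
\big|(m+j)\Sigma^{-1/2}(\hth_1^{m+j}-\theta)-B_m(m+j)\big|&\le r_m(m+j).
\end{align*}
\end{assump}

\begin{remark}\label{rem:GKD}
GKD consider a stationary series and write
\[
\hth_i^{i'}-\theta=\frac1{i'-i+1}\sum_{t=i}^{i'}\IF_t+R_{i,i'},
\]
where $\IF_t$ is the influence function at $X_t$ and $\Sigma=\sum_t\operatorname{Cov}(\IF_0,\IF_t)$ is non-singular. Their Assumptions 2.3 and 2.5 are the following.
\begin{itemize}
\item[(G1)] For some $\xi\in(0,1/2)$ and independent Brownian motions $W_{m,1},W_{m,2}$,
\[
\sup_{k\ge1}k^{-\xi}\Big|\sum_{t=m+1}^{m+k}\IF_t-\Sigma^{1/2}W_{m,1}(k)\Big|
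+m^{-\xi}\Big|\sum_{t=1}^m\IF_t-\Sigma^{1/2}W_{m,2}(m)\Big|=\Op(1).
\]
\item[(G2)] $n^{-1/2}\max_{i\le i'\le n}(i'-i+1)|R_{i,i'}|\to0$ almost surely. (As in their proof, $i=i'$ is included.)
\end{itemize}
Let $B_m$ follow $W_{m,2}$ up to time $m$ and have the increments of $W_{m,1}$ afterwards. The two errors in Assumption \ref{A1} are then uniformly $\op(1)\sqrt{m+k}$ and $\op(1)\sqrt{m+j}$. So (G1) and (G2) imply Assumption \ref{A1} with $r_m(n)=\eps_m\sqrt{m+n}$ for some $\eps_m\to0$.
\end{remark}

Short windows may be dominated by the approximation error. We compensate for this with the correction
\[
e_m(j,k)=2\sqrt N\Big(\frac{r_m(k)}{k-j}+\frac{r_m(m+j)}{m+j}\Big).
\]
Our first result needs no growth condition on the weight.

\begin{theorem}\label{thm:H0}
Let $\omega,b:\U\to[0,\infty)$ be continuous, where $\omega$ may also be multiplied by a cutoff $I\{y_1\le y\le y_2\}$ with $y_1<y_2$. Suppose that Assumption \ref{A1} holds and that $\hS\to\Sigma$ in probability. If $b\not\equiv0$, suppose also that $\Pb(\hS\succeq\Sigma)\to1$. Then, as random variables in $(-\infty,\infty]$,
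\[
\sup_{0\le j<k}\omega\cdot(Z_m-b-e_m)\ \convd\ \sup_{\U}\ \omega\cdot(G-b).
\]
\end{theorem}

The order condition on $\hS$ is met by $\tilde\Sigma_m+\eta_mI$ whenever $\eta_m\downarrow0$ and $\tilde\Sigma_m-\Sigma=\op(\eta_m)$. The correction can be omitted if $\sup\omega e_m\to0$, which gives the following.

\begin{corollary}\label{cor:GKD}
Assume (G1), (G2) and $\hS\to\Sigma$ in probability. For every $\omega$ as in Theorem \ref{thm:H0} with $\omega^2\le C(y-x)/(1-x)$ we have $\sup\omega Z_m\convd\sup_\U\omega G$.
\end{corollary}

\begin{remark}
Theorem 2.7 of GKD is the case $\omega=\sqrt{y-x}\,(1+t)w(t)$ with $t=y/(1-y)$ and $(1+t)w(t)$ bounded, so that $\omega^2\le C(y-x)$. The retrospective CUSUM of \citet{HK} corresponds to $\omega=\sqrt{(m+j)(k-j)}/(m+k)$ times a bounded function of $k/m$. The corollary therefore confirms their expectation that the factor $t^\eta$ in its threshold can be replaced by $\sqrt{\log\log t}$.
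\end{remark}

We now choose $b=\sqrt{2L}$ and $\omega=(1+L)^{1/4}$, and put
\[
T=\sup_\U\,(1+L)^{1/4}\big(G-\sqrt{2L}\big).
\]
The law of $T$ depends only on $p$.

\begin{theorem}\label{thm:crit}
We have $0<T<\infty$ almost surely, and $T$ has a continuous distribution function. Hence for each $\alpha\in(0,1)$ there is $c(\alpha)>0$ with $\Pb(T>c(\alpha))=\alpha$. Define
\begin{equation}\label{tau}
\tau_m=\inf\Big\{k:\ Z_m(j,k)>\sqrt{2L}+\frac{c(\alpha)}{(1+L)^{1/4}}+e_m(j,k)\ \text{ for some }j<k\Big\}.
\end{equation}
If Assumption \ref{A1} holds, $\hS\to\Sigma$ in probability and $\Pb(\hS\succeq\Sigma)\to1$, then $\Pb(\tau_m<\infty)\to\alpha$.
\end{theorem}

Under $H_1$, the position $j$, the jump $\Delta$ and the time $k>j$ may all depend on $m$. Set
\[
S=\sqrt N\,\|\Delta\|_{\Sigma^{-1}},\qquad
\zeta_m=\sqrt N\,\Sigma^{-1/2}\big(\hth_{m+j+1}^{m+k}-\hth_1^{m+j}-\Delta\big).
\]

\begin{theorem}\label{thm:H1}
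Assume $H_1$ and $\hS\to\Sigma$ in probability.
\begin{enumerate}[(i)]
\item If $\zeta_m=\Op(1)$, $S\to\infty$ and $S\ge(1+\eps)(\sqrt{2L}+e_m)$ for some $\eps>0$, then $\Pb(\tau_m\le k)\to1$.
\item If $\zeta_m\convd\mathcal N(0,I)$, $L\to\infty$, $e_m\to0$ and $\sqrt L(\hS-\Sigma)=\op(1)$, then
\[
\Pb(\tau_m\le k)\ge\Phi(S-\sqrt{2L})-o(1).
\]
\item Let $\theta$ be the mean of independent Gaussian observations with covariance $\Sigma$, and take $\hS=\Sigma$ and $r_m=0$. Then for every $m$ the level is at most $\alpha$, and for all $j<k$ and all $\Delta$,
\[
\Pb(\tau_m\le k\mid\tau_m>j)\ge\Phi\big(S-\sqrt{2L}-c(\alpha)(1+L)^{-1/4}\big).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Take $k-j=K(m+j)$ with a large fixed integer $K$. Then $N=\frac K{K+1}(m+j)$, $e_m\to0$ and $L\le\log\log\frac{e(m+j)}m+O(1)$. By part (i), if $\zeta_m=\Op(1)$, the scheme is consistent as soon as $(m+j)\|\Delta\|^2_{\Sigma^{-1}}$ tends to infinity and is at least $(2+\eps)\log\log\frac{e(m+j)}m$.
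\end{remark}

\section{Lower bounds for the detection delay}\label{sec3}

A stopping rule can spend its whole level on one window. A lower bound must therefore concern a family of windows.

Consider the Gaussian model of Theorem \ref{thm:H1}(iii), with $\Sigma$ known. Let $\tau$ be any stopping rule such that $\Pb(\tau<\infty)\le\alpha$ for every constant mean. Write $\Pb_{\mu,j,\Delta}$ for the law with mean $\mu$ up to time $m+j$ and mean $\mu+\Delta$ afterwards, and let
\[
\beta(j,k,\Delta)=\inf_\mu\Pb_{\mu,j,\Delta}(\tau\le k\mid\tau>j).
\]

\begin{theorem}\label{thm:lower}
Let $(j_i,k_i]$, $i=1,\dots,\nu$, be disjoint windows, with penalties $L_i$ and signal strengths $S_i=S_i(\Delta)$. For every $z\in\mathbb R$,
\begin{equation}\label{kraft}
\sum_{i=1}^\nu\sup_\Delta\big(\beta(j_i,k_i,\Delta)-\Phi(S_i-z)\big)_+\le\frac{\alpha}{1-\alpha}\,e^{z^2/2}.
\end{equation}
In particular, if $\nu\to\infty$ and $\max_iL_i\le\log\nu+O(1)$, then, uniformly in $m$ and $\tau$,
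\begin{equation}\label{avg}
\frac1\nu\sum_{i=1}^\nu\sup_\Delta\big(\beta(j_i,k_i,\Delta)-\Phi(S_i-\sqrt{2L_i})\big)_+\to0 .
\end{equation}
\end{theorem}

\begin{remark}\label{rem:family}
Every window with $k\le2j$ is the first member of such a family. Put $\delta=(k-j)/j$, $\Lambda=1+|\log(j/m)|$ and $\nu=\lceil\Lambda/\delta\rceil$. Start from $j_1=j$ and let $k_i=j_{i+1}=j_i+\lceil\delta j_i\rceil$. Then $j\le j_i\le je^{2\Lambda+2}$, so that $L_i\le\log\nu+O(1)$ and $L(j,k)=\log\nu+O(1)$. Theorems \ref{thm:H1}(iii) and \ref{thm:lower} thus identify \eqref{env} as the power envelope for early, intermediate and late changes alike.
\end{remark}

One would like to have \eqref{env} for all jump sizes under (G1) and (G2) alone. This would give logarithmic delay for a fixed jump. The next result shows that it is impossible, whatever the level.

\begin{proposition}\label{prop:poly}
Let $0<\xi'<\xi<1/2$. There is a centered stationary real sequence $\{\eta_t\}$ that satisfies (G1) for the mean, with exponent $\xi$ and $\Sigma=1$, and has the following property. If $\Pb_j$ is the law of $X_t=\eta_t+I\{t>m+j\}$, then for every $m$ and every stopping rule $\tau$,
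\[
\lim_{K\to\infty}\frac1K\sum_{j=K+1}^{2K}\Pb_j\big(j<\tau\le j+K^{\xi'}\big)=0 .
\]
\end{proposition}

\section{Some specific change point problems}\label{sec4}

\subsection{Changes in the mean of a time series}

Let $X_t=\mu+\eta_t+\Delta I\{t>m+j\}$, where $\{\eta_t\}$ satisfies (G1) with known $\xi$. There are no remainders. Assumption \ref{A1} therefore holds with $r_m(n)=u_mn^\xi$ for any $u_m\to\infty$ with $u_m=o(m^{1/2-\xi})$. The partial sums have variance $O(n)$, so $\zeta_m=\Op(1)$.

Consider a delay $h=k-j=o(m+j)$. Then $N\sim h$ and $e_m\le2u_mk^\xi/\sqrt h+o(1)$. By Theorem \ref{thm:H1}(i), the alarm is raised by time $k$ with probability tending to one if
\[
h\|\Delta\|_{\Sigma^{-1}}^2\ge(2+\eps)L,\qquad h|\Delta|^2\to\infty,\qquad \frac{h|\Delta|}{u_mk^\xi}\to\infty .
\]
The constant $2$ is optimal by Theorem \ref{thm:lower}, and the exponent $\xi$ is optimal by Proposition \ref{prop:poly}. If $e_m\to0$, the coupling also gives the normality of $\zeta_m$ required in Theorem \ref{thm:H1}(ii).

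\subsection{Independent observations with finite variance}

For independent data, truncation can replace the approximation. We set aside two pilot samples of size $m'$ from the training data, where $m'\to\infty$ and $m'=o(m)$. From now on, $X_1,\dots,X_m$ denotes the rest of the training data.

\begin{assump}[Influence function]\label{A2}
The observations are independent and have law $F$ before the change. The influence function $\IF$ is centered under $F$ and has a finite, non-singular covariance $\Sigma$. For some non-singular matrix $A$ and $f=A\,\IF$, the first pilot sample yields a function $\hat f$ with $\int|\hat f-f|^2dF=\op(1)$.
\end{assump}

For the mean one can take $\hat f(x)=x-\hth$, where $\hth$ is the pilot estimate. For a $q$-quantile with $F'(\theta)>0$ one can take $\hat f(x)=I\{x\le\hth\}-q$, so no density estimate is needed.

Let $[v]_\kappa=v\min(1,\kappa/|v|)$ be the projection onto the ball of radius $\kappa$, and let $\tilde f=[\hat f]_{(m')^{1/8}}$. Let $\hat\Gamma$ be the average of $\tilde f\tilde f^\top$ over the second pilot sample plus $(m')^{-1/8}I$. Define
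\[
\hat g=\hat\Gamma^{-1/2}\tilde f,\qquad g=\Gamma^{-1/2}f,\qquad \Gamma=A\Sigma A^\top .
\]
For a window, let $\rho=N/(1+L)$, and let $\kappa$ be the largest number $2^i$, $i\in\mathbb Z$, that does not exceed $\rho^{1/4}$. Put
\[
\tilde Z_m(j,k)=\sqrt N\,\bigg|\frac1{m+j}\sum_{t=1}^{m+j}[\hat g(X_t)]_\kappa-\frac1{k-j}\sum_{t=m+j+1}^{m+k}[\hat g(X_t)]_\kappa\bigg|,
\qquad \tilde e_m=\frac{2\kappa L}{\sqrt N}.
\]
This is \eqref{diff} for truncated one-step estimators. Both averages use the same $\kappa$, so the truncation bias cancels when there is no change. Let $\tilde\tau_m$ be defined by \eqref{tau} with $\tilde Z_m$ and $\tilde e_m$ in place of $Z_m$ and $e_m$.

\begin{theorem}\label{thm:iid}
If Assumption \ref{A2} holds and all observations have law $F$, then
\[
\sup_{0\le j<k}(1+L)^{1/4}\big(\tilde Z_m-\sqrt{2L}-\tilde e_m\big)\convd T .
\]
In particular $\Pb(\tilde\tau_m<\infty)\to\alpha$ for every $\alpha\in(0,1)$.
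\end{theorem}

Now let the law change to $F^{(m)}$ after time $m+j$, and put $D_m=\int g\,dF^{(m)}$. Then $|D_m|=\|\int\IF\,dF^{(m)}\|_{\Sigma^{-1}}$ is the standardized size of the linearized jump. For the mean it equals $\|\Delta\|_{\Sigma^{-1}}$.

\begin{assump}[Alternative]\label{A3}
We have $D_m\neq0$, and one of the following holds.
\begin{enumerate}[(a)]
\item The Hellinger distance between $F^{(m)}$ and $F$ is $O(|D_m|)$, the function $|g|^2$ is uniformly integrable under $\{F^{(m)}\}$, and $\int|\hat f-f|^2dF^{(m)}=\op(1)$.
\item $\theta$ is the mean, $\hat f(x)=x-\hth$ with the pilot mean $\hth$, and $F^{(m)}$ is the shift of $F$ by a bounded sequence $\Delta_m$.
\end{enumerate}
\end{assump}

\begin{theorem}\label{thm:eff}
Let Assumption \ref{A2} hold and let $\eps\in(0,1)$.
\begin{enumerate}[(i)]
\item Under Assumption \ref{A3} there is $\rho_0$ such that $\Pb(\tilde\tau_m\le k)\to1$ whenever
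\[
N|D_m|^2\ge(2+\eps)L,\qquad N|D_m|^2\to\infty,\qquad N\ge\rho_0(1+L).
\]
\item There is a bounded function $\gamma$ such that the laws $dF_\delta=(1+\delta\gamma)\,dF$ satisfy Assumption \ref{A3}(a) as $0\ne\delta\to0$, and the following holds. Let $\tau$ be any stopping rule of level $\alpha$ under $F$. Take $\nu\to\infty$ disjoint windows $(j_i,k_i]$ and numbers $\delta_i$ with $\max_i|\delta_i|\to0$ and
\[
(k_i-j_i)\Big|\int g\,dF_{\delta_i}\Big|^2\le(2-\eps)\log\nu .
\]
If $\Pb_i$ denotes the law with a change from $F$ to $F_{\delta_i}$ after time $m+j_i$, then $\nu^{-1}\sum_i\Pb_i(j_i<\tau\le k_i)\to0$.
\end{enumerate}
\end{theorem}

If $D_m\to0$, the last condition in (i) follows from the other two. For delays that are $o(m+j)$ we have $N\sim k-j$. Parts (i) and (ii) and Remark \ref{rem:family} then show that $2L/|D_m|^2$ is the optimal delay to first order at every $F$, even among rules that know $F$.

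For a fixed alternative satisfying Assumption \ref{A3}, we can use $L\le\log k+\log\log(2e(m+j))$ in (i). This gives $\tilde\tau_m-j\le C(\log(j+2)+\log\log m)$ with probability tending to one.

\section{Conclusion and outlook}

The differences \eqref{diff} lose nothing against other stopping rules, in the sense of Theorem \ref{thm:lower}, once they are compared with the boundary $\sqrt{2L}$. For time series this boundary requires a known approximation rate and a slightly inflated variance estimate. For independent data it requires only a finite variance and a consistent estimate of the influence function.

Some questions remain. The lower bound is exact to second order only in the Gaussian model; for other distributions we have proved it to first order. For a fixed non-Gaussian alternative we obtain the logarithmic order of the delay, but not the Kullback--Leibler constant of \citet{BR}. Proposition \ref{prop:poly} does not exclude an extension of Theorem \ref{thm:iid} to rapidly mixing series, but we have not proved one. Finally, $c(\alpha)$ has to be simulated, and we have not studied the correction terms in finite samples.

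\appendix

\section{Proofs of the results in Section \ref{sec2}}

Throughout the appendix we write $a=m+j$, $n=m+k$, $h=k-j$ and $d=y-x$. Then
\[
d=\frac{mh}{an},\qquad \frac hn=\frac d{1-x},\qquad N=\frac{md}{(1-x)^2}\le\min(a,h).
\]
For any vectors $s_a,s_n$ we have
\begin{equation}\label{id}
\sqrt N\Big(\frac{s_a}a-\frac{s_n-s_a}h\Big)=\sqrt{\frac md}\,\Big(\frac{s_a}a-\frac{s_n}n\Big).
\end{equation}
Both summands of $L$ are non-negative, so
\begin{equation}\label{dR}
L<R\quad\Longrightarrow\quad 1-x\ge d\ge d_R:=\exp(1-e^R-R).
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:H0}}]
Define
\[
W_m(x)=\frac{B_m(m)-(1-x)B_m(m/(1-x))}{\sqrt m},\qquad 0\le x<1 .
\]
Its covariance is $\min(x,x')I$, so $W_m$ is a standard Brownian motion. Let $G_m$ be the field $G$ built from $W_m$, and let $V_m=\sup_\U\omega(G_m-b)$. The law of $V_m$ is the claimed limit. Denote the statistic in the theorem by $T_m$, and let $Z_m^0$ be $Z_m$ with $\Sigma$ in place of $\hS$.

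By \eqref{id}, Assumption \ref{A1} and the consistency of $\hS$, there are numbers $\eta_m\to0$ in $(0,1)$ such that, with probability tending to one, all windows satisfy
\begin{equation}\label{coupl}
|Z_m^0-G_m|\le e_m/2,\qquad (1-\eta_m)Z_m^0\le Z_m\le(1+\eta_m)Z_m^0 .
\end{equation}

\emph{Upper bound.} Work on the event \eqref{coupl}. If $\hS\succeq\Sigma$, then $Z_m\le Z_m^0$ and hence $T_m\le V_m$. If $b\equiv0$, then $Z_m-e_m\le(1+\eta_m)G_m$ and hence $T_m\le(1+\eta_m)V_m$. In both cases $\liminf\Pb(T_m<z)\ge\Pb(V_1<z)$ for every real $z$.

\emph{Lower bound.} Choose a dense sequence $P_1,P_2,\dots$ in $\U$ that avoids the lines $y=y_1$ and $y=y_2$. The supremum $V_m$ equals the supremum over this sequence. For each $i$ choose windows that converge to $P_i$. Along them $h$, $k$ and $a$ are of order $m$, so $e_m\to0$. By \eqref{coupl} and continuity, for every fixed $l$,
\[
T_m\ge\max_{i\le l}\,[\omega(G_m-b)](P_i)-\op(1).
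\]
Letting $m\to\infty$ and then $l\to\infty$ gives $\limsup\Pb(T_m\le z)\le\Pb(V_1\le z)$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:GKD}}]
With $r_m$ from Remark \ref{rem:GKD} we have $e_m\le2\eps_m(\sqrt{n/h}+\sqrt2)$. Since $\omega\le C\sqrt{h/n}$, it follows that $\sup\omega e_m\to0$. Apply Theorem \ref{thm:H0} with $b\equiv0$.
\end{proof}

The following lemma is the main step towards Theorem \ref{thm:crit}.

\begin{lemma}[Windows with a large penalty]\label{lem:cells}
For every $\eps>0$,
\[
\lim_{R\to\infty}\Pb\Big(\sup_{L\ge R}(1+L)^{1/4}(G-\sqrt{2L})>\eps\Big)=0 .
\]
\end{lemma}

\begin{proof}
Let $v=y(1-x)$, so that $d\le v\le1$. For integers $i,l\ge0$, the \emph{class} $(i,l)$ consists of the points with
\[
2^{-i-1}<v\le2^{-i},\qquad 2^{-i-l-1}<d\le2^{-i-l}.
\]
The classes cover $\U$. On the class $(i,l)$ we have $|L-\lambda|\le2$, where $\lambda=l\log2+\log(1+i)$. Put
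\[
Q=\lceil(1+\lambda)^2\rceil,\qquad \delta=2^{-i-l}/Q\le2d/Q,\qquad z=\sqrt{2\lambda}+\tfrac\eps2(1+\lambda)^{-1/4}.
\]
A \emph{cell} consists of the points of a class that share the values $x'=\delta\lfloor x/\delta\rfloor$ and $y'=\delta\lceil y/\delta\rceil$. Note that $0\le x'\le y'-\delta$ and $y'\le1$.

Since $y+(1-x)\ge1$, we have $\min(y,1-x)\le2v\le2^{1-i}$. So $x$ lies within $2^{1-i}$ of $0$ or of $1$, and $x'$ takes at most $C2^lQ$ values. Moreover $y'-x'\le(Q+2)\delta$. A class therefore has at most $C2^lQ^2$ cells.

Let $\mathcal E$ be a $(2+\lambda)^{-1}$-net of the unit sphere with at most $C(1+\lambda)^p$ elements. Then $|w|\le\frac{2+\lambda}{1+\lambda}\max_{u\in\mathcal E}u^\top w$ for all $w$. For a cell and $u\in\mathcal E$, each of the events
\begin{equation}\label{events}
\begin{gathered}
\sup_{x'\le t\le y'}u^\top\big(W(t)-W(y')\big)>z\sqrt{y'-x'},\\
\sup_{y'-\delta\le t\le y'}u^\top\big(W(y')-W(t)\big)>z\sqrt\delta
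\end{gathered}
\end{equation}
has probability at most $e^{-z^2/2}$. If none of them occurs, then throughout the cell
\[
G\le\frac{2+\lambda}{1+\lambda}\,z\,\frac{\sqrt{d+2\delta}+\sqrt\delta}{\sqrt d}\le\Big(1+\frac C{1+\lambda}\Big)z .
\]
The right-hand side is $\sqrt{2L}+\frac\eps2(1+\lambda)^{-1/4}+O(\lambda^{-1/2})$. For large $\lambda$ it is at most $\sqrt{2L}+\eps(1+L)^{-1/4}$.

We have $2^le^{-\lambda}=(1+i)^{-1}$. The total probability of the events \eqref{events} in one class is thus at most
\[
\frac{C(1+\lambda)^{p+4}}{1+i}\exp\Big(-\frac{\eps\sqrt{2\lambda}}{2(1+\lambda)^{1/4}}\Big)
\le\frac{C_\eps}{(1+i)(1+\log(1+i))^2(1+l)^2}.
\]
This is summable over $(i,l)$. The sum over the classes with $\lambda\ge R-2$ therefore tends to zero as $R\to\infty$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:crit}}]
By \eqref{dR}, the supremum over $\{L<R\}$ is at most
\begin{equation}\label{compact}
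2(1+R)^{1/4}d_R^{-1/2}\sup_{[0,1]}|W| .
\end{equation}
Together with Lemma \ref{lem:cells}, this gives $T<\infty$ almost surely.

At the points $(2^{-i-1},2^{-i})$, $i\ge2$, the values of $G$ are independent and $L=\log i+O(1)$. The probability that $G>\sqrt{2L}$ at the $i$th point is at least $(Ci\sqrt{\log i})^{-1}$. These probabilities have a divergent sum, so $T>0$ almost surely.

Let $H(t)=\Pb(T\le t)$ and fix $t>0$. For large $R$, the supremum over $\{L\ge R\}$ is at most $t$ with positive probability. By \eqref{compact}, so is the supremum over $\{L<R\}$. Both events are symmetric convex sets of paths. Such sets are positively correlated under a centered Gaussian measure [see \citet{Royen}], so $H(t)>0$.

Next, $T$ is a convex function of $W$, and Gaussian measures are log-concave [see \citet{Borell}]. Hence $\log H$ is concave and finite on $(0,\infty)$, and therefore continuous there. Since $H(0)=0$ and $H$ is right-continuous, $H$ is continuous everywhere. The last claim now follows from Theorem \ref{thm:H0}.
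\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:H1}}]
Let $u$ be the unit vector in the direction of $\Sigma^{-1/2}\Delta$. Then
\[
Z_m(j,k)\ge(1-\eta)\,|Su+\zeta_m|\ge(1-\eta)(S+u^\top\zeta_m),
\]
where $0\le\eta\le1$ and $\eta=\Op(\|\hS-\Sigma\|)$. Also, $\tau_m\le k$ whenever $Z_m(j,k)$ exceeds the threshold in \eqref{tau}.

In (i), the threshold is at most $S/(1+\eps)+c(\alpha)$, while $Z_m(j,k)\ge S(1-\op(1))$.

In (ii), the threshold divided by $1-\eta$ is $\sqrt{2L}+\op(1)$, and $u^\top\zeta_m\convd\mathcal N(0,1)$.

In (iii), let $B_m$ interpolate the standardized partial sums. Under $H_0$ we then have $Z_m=G_m$ at every window, so the level is at most $\alpha$. Under $H_1$ we have $\eta=0$ and $\zeta_m\sim\mathcal N(0,I)$. The event $\{\tau_m>j\}$ depends only on the residuals $X_t-\hth_1^a$, $t\le a$, and these are independent of $\zeta_m$.
\end{proof}

\section{Proofs of the results in Section \ref{sec3}}

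\begin{proof}[\textbf{Proof of Theorem \ref{thm:lower}}]
We may assume that $\Sigma=I$. Let $\Pb_\mu$ be the law with constant mean $\mu$. Fix a window and a jump $\Delta=|\Delta|u$ with $|u|=1$. Put
\[
\mu'=\mu+\frac hn\Delta,\qquad Y=\sqrt N\,u^\top(\hth_{a+1}^n-\hth_1^a).
\]
On the first $n$ observations, the density of $\Pb_{\mu,j,\Delta}$ with respect to $\Pb_{\mu'}$ is $\exp(SY-S^2/2)$. On $\{Y\le z\}$ it is at most $e^{z^2/2}$. Hence
\begin{equation}\label{com}
\Pb_{\mu,j,\Delta}(j<\tau\le k)\le\Pb_{\mu,j,\Delta}(\tau>j,\,Y>z)+e^{z^2/2}\,\Pb_{\mu'}(j<\tau\le k).
\end{equation}

We integrate \eqref{com} over $\mu$ with respect to $\pi=\mathcal N(0,\sigma^2I)$ and let $\sigma\to\infty$. Under the mixed alternative, $Y\sim\mathcal N(S,1)$, and the Gaussian pair $(Y,\hth_1^a)$ is independent of the residuals $X_t-\hth_1^a$, $t\le a$. The covariance of $Y$ and $\hth_1^a$ does not depend on $\sigma$, while the covariance matrix of $\hth_1^a$ is $(\sigma^2+1/a)I$. So the law of $(Y,(X_t)_{t\le a})$ differs from the product of its two marginals by $o(1)$ in total variation. The first term on the right of \eqref{com} therefore integrates to $\Phi(S-z)P+o(1)$, where
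\[
P=\int\Pb_\mu(\tau>j)\,d\pi\ge1-\alpha .
\]
A fixed shift changes $\pi$ by $o(1)$ in total variation, so $\mu'$ may be replaced by $\mu$ in the second term. The left-hand side integrates to at least $\beta(j,k,\Delta)P$. Thus
\[
(1-\alpha)\big(\beta(j,k,\Delta)-\Phi(S-z)\big)_+\le e^{z^2/2}\int\Pb_\mu(j<\tau\le k)\,d\pi+o(1).
\]
Sum this over the $\nu$ windows, with an arbitrary jump $\Delta_i$ for each. The windows are disjoint, so the integrals add up to at most $\alpha$. Letting $\sigma\to\infty$ proves \eqref{kraft}.

For \eqref{avg}, take $z=\sqrt{2\log\nu}-(\log\nu)^{-1/4}$. Then $e^{z^2/2}=o(\nu)$ and $\max_i\sqrt{2L_i}\le z+o(1)$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:poly}}]
Choose $q$ with $1/\xi<q<1/\xi'$, so that $q>2$. Let $\Pi$ be a Poisson process on $\mathbb Z\times\mathbb N$ with intensity $H^{-q-1}$ at $(s,H)$. A point $(s,H)$ contributes $+1$ at the times $s+1,\dots,s+H$ and $-1$ at the next $H$ times. We call it \emph{active} at these $2H$ times. Let $V_t$ be the sum of all contributions at time $t$, and let $\eta_t=\epsilon_t+V_t$, where $\{\epsilon_t\}$ is standard Gaussian white noise independent of $\Pi$.

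\emph{Verification of (G1).} The sequence $V_t$ is stationary and centered, and
\[
\sum_t|\operatorname{Cov}(V_0,V_t)|\le\sum_H(2H)^2H^{-q-1}<\infty .
\]
The contributions of each point sum to zero, so the covariances of $V_t$ sum to zero and $\Sigma=1$. For the same reason, $V_t=U_t-U_{t-1}$ for a stationary sequence $U_t\ge0$ that is at most the sum of $H$ over the points active at $t$.

The number of points active at $t$ is Poisson with a fixed finite mean. By the Borel--Cantelli lemma it is almost surely $O(\log t)$. Fix $\xi''\in(1/q,\xi)$. The expected number of points with $H>K^{\xi''}$ that are active at some time in $[1,K]$ is at most
\[
\sum_{H>K^{\xi''}}(K+2H)H^{-q-1}=O\big(K^{1-q\xi''}+K^{(1-q)\xi''}\big).
\]
This is summable along $K=2^i$. Hence $U_t=O(t^{\xi''}\log t)$ almost surely. By stationarity, $\sup_kk^{-\xi}|U_{m+k}-U_m|=\Op(1)$ and $U_m-U_0=\Op(1)$. So (G1) holds with Brownian motions that interpolate the partial sums of $\epsilon_t$.

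\emph{The delay.} Let $h=\lfloor K^{\xi'}\rfloor$ and $\mathcal A=\{(m+j,H):K<j\le2K,\ H\ge h\}$. The intensity of $\mathcal A$ is $\Lambda\ge Kh^{-q}/q\to\infty$. Add to $\Pi$ one independent point drawn from the normalized intensity on $\mathcal A$. By the Mecke formula, the new process has density $\Pi(\mathcal A)/\Lambda$ with respect to the law of $\Pi$.

The index $j$ of the added point is uniform on $\{K+1,\dots,2K\}$. Given the added point, the observations up to time $m+j+h$ have the same law as under $\Pb_j$. Writing $\Pb$ for the law of $\{\eta_t\}$ and $\Pi$, we obtain
\[
\frac1K\sum_{j=K+1}^{2K}\Pb_j(j<\tau\le j+h)\le\E\Big[\frac{\Pi(\mathcal A)}\Lambda I\{K<\tau\le3K\}\Big]\le\Pb(K<\tau<\infty)+\Lambda^{-1/2}.
\]
Both terms tend to zero.
\end{proof}

\section{Proofs of the results in Section \ref{sec4}}

\begin{lemma}[Pilot estimate]\label{lem:pilot}
Under Assumption \ref{A2}, we have $\hat\Gamma\to\Gamma$ in probability, $\int|\hat g-g|^2dF=\op(1)$ and $\Pb(I\succeq\int\hat g\hat g^\top dF)\to1$.
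\end{lemma}

\begin{proof}
The projection $[\cdot]_\kappa$ is $1$-Lipschitz. Hence $\int|\tilde f-f|^2dF=\op(1)$, and $\Gamma'=\int\tilde f\tilde f^\top dF$ tends to $\Gamma$ in probability. Since $|\tilde f|\le(m')^{1/8}$, Chebyshev's inequality gives
\[
\hat\Gamma=\Gamma'+(m')^{-1/8}I+\Op\big((m')^{-1/4}\big).
\]
So $\hat\Gamma\to\Gamma$ in probability and $\Pb(\hat\Gamma\succeq\Gamma')\to1$, which implies the claims.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:iid}}]
We condition on the pilot samples. By Lemma \ref{lem:pilot}, it suffices to treat deterministic functions $\hat g$ with $\int|\hat g-g|^2dF\to0$ and $I\succeq\int\hat g\hat g^\top dF$. For a truncation level $\kappa$ let
\[
Y_t=[\hat g(X_t)]_\kappa-\E[\hat g(X_t)]_\kappa,\qquad \bar Y_n=\frac1n\sum_{t=1}^nY_t,\qquad \bar Y_\infty=0 .
\]
We have $vv^\top\succeq[v]_\kappa[v]_\kappa^\top$ for all $v$. So for every unit vector $u$, the variable $u^\top Y_t$ has variance at most $1$ and is bounded by $2\kappa$. By \eqref{id}, $\tilde Z_m=\sqrt{m/d}\,|\bar Y_a-\bar Y_n|$.

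\emph{Step 1: large penalties.} We use the cells of Lemma \ref{lem:cells}, and consider only cells that contain a window. Let $J$ be one of the intervals $[x',y']$ and $[y'-\delta,y']$. Let $n_0$ and $n_1$ be the smallest and the largest $t\in\{m,m+1,\dots,\infty\}$ with $1-m/t\in J$. Both intervals have the same $n_1$.

The sequence $\bar Y_t-\bar Y_{n_1}$, $n_0\le t\le n_1$, is a reverse martingale. Its value at $n_0$ is a linear combination of the $Y_t$. The coefficients are bounded by $1/n_0$, and their squares sum to $1/n_0-1/n_1\le|J|/m$.

Bernstein's inequality states that a sum of independent centered variables, each bounded by $M$ and with total variance at most $s^2$, exceeds $zs+Mz^2/6$ with probability at most $e^{-z^2/2}$ [see \citet{BLM}, Theorem 2.10]. It is a Chernoff bound, so Doob's inequality extends it to the maximum of the martingale. For every unit vector $u$ we obtain
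\[
\Pb\Big(\max_{n_0\le t\le n_1}\sqrt m\,u^\top(\bar Y_t-\bar Y_{n_1})>z\sqrt{|J|}+\frac{\sqrt m\,\kappa z^2}{3n_0}\Big)\le e^{-z^2/2}.
\]
These events, with $u\in\mathcal E$ for the first interval and $-u\in\mathcal E$ for the second, take the place of \eqref{events}.

Within a cell, each of $d$, $1-x$ and $1+L$ varies by a bounded factor. So does $\rho$, and therefore only boundedly many levels $\kappa$ occur. The union bound in Lemma \ref{lem:cells} thus changes only by a constant factor.

Suppose that none of the events occurs. We have $m/n_0\le1-x'\le(1+2/Q)(1-x)$ and $N=md/(1-x)^2$. Hence all windows in the cell satisfy
\[
\tilde Z_m\le\Big(1+\frac C{1+\lambda}\Big)\Big(z+\frac{2\kappa z^2}{3\sqrt N}\Big).
\]
Since $z^2/L\to2$ as $\lambda\to\infty$, this is at most $\sqrt{2L}+\eps(1+L)^{-1/4}+\tilde e_m$ for large $\lambda$. Let $T_m^{\ge R}$ and $T_m^{<R}$ be the statistic of the theorem restricted to $\{L\ge R\}$ and $\{L<R\}$. We have shown that
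\begin{equation}\label{tight}
\lim_{R\to\infty}\sup_m\Pb(T_m^{\ge R}>\eps)=0\qquad\text{for every }\eps>0 .
\end{equation}

\emph{Step 2: bounded penalties.} On $\{L<R\}$, \eqref{dR} gives $d_R\le N/m\le d_R^{-2}$. So $\tilde e_m\to0$ uniformly, and only boundedly many levels $\kappa$ occur, all of which tend to infinity. Let $\bar g_n$ be the average of $g(X_1),\dots,g(X_n)$. For each of these levels, Doob's inequality gives
\[
\E\sup_{n\ge m}m|\bar Y_n-\bar g_n|^2\le4\int\big|[\hat g]_\kappa-g\big|^2dF\to0 .
\]
We may therefore replace $\bar Y_n$ by $\bar g_n$.

Put $M_m(x)=\sqrt m\,\bar g_{\lfloor m/(1-x)\rfloor}$ for $x<1$, and $M_m(1)=0$. By Donsker's theorem, $M_m$ converges weakly on every interval $[0,1-\eta]$ to $(1-x)B(1/(1-x))$, where $B$ is a standard Brownian motion. The limit has the increments of a standard Brownian motion. Doob's inequality gives $\limsup_m\E\sup_{x\ge1-\eta}|M_m(x)|^2\le4p\eta$, so the convergence holds in the uniform norm on $[0,1]$.

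The windows become dense in the relatively open set $\{L<R\}$, on which $d\ge d_R$. Hence $T_m^{<R}\convd T^{<R}$, the supremum defining $T$ restricted to this set.

\emph{Step 3.} For $t>0$,
\[
\Pb(T_m^{<R}\le t)-\Pb(T_m^{\ge R}>t)\le\Pb\big(\max(T_m^{<R},T_m^{\ge R})\le t\big)\le\Pb(T_m^{<R}\le t).
\]
Let $m\to\infty$ and then $R\to\infty$. Since $T^{<R}\uparrow T$, the claim follows from \eqref{tight} and Theorem \ref{thm:crit}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:eff}}]
(i) In both cases of Assumption \ref{A3} we have $\int|\hat g|^2d(F+F^{(m)})=\Op(1)$. We claim that for each $\eps'>0$ there is $\kappa_0$ such that, with probability tending to one,
\begin{equation}\label{drift}
\sup_{\kappa\ge\kappa_0}\Big|\int[\hat g]_\kappa\,d(F^{(m)}-F)-D_m\Big|\le\eps'|D_m| .
\end{equation}

In case (a), let $H_m^2=\int(\sqrt{dF^{(m)}}-\sqrt{dF})^2$. By the Cauchy--Schwarz inequality, the expression under the supremum is at most
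\[
H_m\Big(2\int\big|[\hat g]_\kappa-g\big|^2d(F^{(m)}+F)\Big)^{1/2}.
\]
The integral is at most $2\int|g|^2I\{|g|>\kappa_0\}\,d(F^{(m)}+F)+\op(1)$. Uniform integrability and $H_m=O(|D_m|)$ give \eqref{drift}.

In case (b), $D_m=\Gamma^{-1/2}\Delta_m$. The difference $[\hat g(x+\Delta_m)]_\kappa-[\hat g(x)]_\kappa$ has norm at most $\|\hat\Gamma^{-1/2}\|\,|\Delta_m|$. It equals $\hat\Gamma^{-1/2}\Delta_m$ unless a truncation is active at $x$ or at $x+\Delta_m$. For large $\kappa_0$ and $m$, this happens only on a set of arbitrarily small $F$-measure. Integrating over $x$ gives \eqref{drift}.

Now choose $\eps'$ and $\rho_0$ such that
\[
(1-\eps')\sqrt{2+\eps}>\sqrt2+2\rho_0^{-1/4}\qquad\text{and}\qquad\rho_0^{1/4}\ge2\kappa_0 .
\]
For $\rho\ge\rho_0$ we have $\kappa\ge\kappa_0$ and $\tilde e_m\le2\rho_0^{-1/4}\sqrt L$. The threshold is therefore at most
\[
\frac{\sqrt2+2\rho_0^{-1/4}}{\sqrt{2+\eps}}\,\sqrt N|D_m|+c(\alpha).
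\]
Given the pilot samples, the vector whose norm is $\tilde Z_m$ has total variance at most $\int|\hat g|^2d(F+F^{(m)})$. By \eqref{drift}, $\tilde Z_m\ge(1-\eps')\sqrt N|D_m|-\Op(1)$. Since $N|D_m|^2\to\infty$, this exceeds the threshold with probability tending to one.

(ii) Fix a unit vector $u$. Under $F$, the variable $u^\top g$ is centered and has unit variance. By truncating and standardizing it, we find a bounded centered $\gamma$ with unit variance such that $\vartheta=\int\gamma\,u^\top g\,dF$ satisfies $\vartheta^2\ge(2-\eps)/(2-\eps/2)$. For small $\delta$ the density $1+\delta\gamma$ lies in $[1/2,2]$, the Hellinger distance is at most $|\delta|$, and $|\int g\,dF_\delta|\ge|\vartheta\delta|$. So Assumption \ref{A3}(a) holds, and
\[
(k_i-j_i)\delta_i^2\le(2-\eps/2)\log\nu .
\]
Let $\ell_i=\sum_{t=m+j_i+1}^{m+k_i}\log(1+\delta_i\gamma(X_t))$. This is the log-likelihood ratio of $\Pb_i$ to the null law $\Pb_F$ up to time $m+k_i$. Under $\Pb_i$ it has variance $O(\log\nu)$ and mean
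\[
(k_i-j_i)\delta_i^2\big(\tfrac12+O(\delta_i)\big)\le\big(1-\eps/4+o(1)\big)\log\nu .
\]
By Chebyshev's inequality, $\Pb_i(\ell_i>(1-\eps/8)\log\nu)\to0$ uniformly in $i$. A change of measure on the complementary event gives
\[
\frac1\nu\sum_i\Pb_i(j_i<\tau\le k_i)\le o(1)+\nu^{-\eps/8}\sum_i\Pb_F(j_i<\tau\le k_i)\le o(1)+\alpha\nu^{-\eps/8},
\]
which tends to zero.
\end{proof}

\end{document}
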